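\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}

\begin{document}
\title{\bf Sharp relaxation of a heated string of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heated string of fixed length is known to converge exponentially to a flat state of constant temperature. We determine how the convergence depends on the length $\ell$, for initial data of any size. For long strings, the $L^2$ distance from equilibrium is at most $C(1+\min\{t,\ell^2\})^{-1/4}e^{-\lambda(\ell)t}$, where $\lambda(\ell)$ is the decay rate of the slowest linear mode and $C$ does not depend on $\ell$. The bound is attained, up to a constant, at all times and all large lengths. It also covers infinite strings. We then show that, up to times of order $\ell^2$, the solution is described by a heat equation and two Burgers equations with a nonlocal resonant coupling. The proof starts from length-independent bounds of the temperature and of the dissipation. Next, we split the solution into an entropy wave, two sound waves and a remainder. A nonlocal normal form gives an $L^1$ estimate of the sound waves, which closes without smallness because the total entropy production is finite. Finally, the Hopf--Cole transform identifies the profile.
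\end{abstract}

\noindent{\bf Keywords}: 1D thermoelasticity, large data, optimal decay, length-independent estimates, resonant waves

\medskip
\noindent\emph{Mathematics Subject Classification (2020): 35B40, 35Q74, 35B34, 74F05}

\section{Introduction}

We study the return to equilibrium of a thermoelastic string which occupies an open interval $I$ of length $\ell\in(0,\infty]$. Its displacement $u$ and its temperature $\theta>0$ satisfy
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-u_{xx}=\mu\theta_x&\text{in }(0,\infty)\times I,\\
\theta_t-\theta_{xx}=\mu\theta u_{tx}&\text{in }(0,\infty)\times I,\\
u=\theta_x=0&\text{on }(0,\infty)\times\partial I,\\
u(0,\cdot)=u_0,\ u_t(0,\cdot)=v_0,\ \theta(0,\cdot)=\theta_0,
\end{cases}
\end{equation}
with a constant $\mu\neq0$. If $I$ is bounded, conservation of energy selects the equilibrium temperature
\[
\theta_\infty:=\frac1\ell\int_I\Big(\frac12v_0^2+\frac12u_{0,x}^2+\theta_0\Big)dx .
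\]
If $I$ is unbounded, $\theta_\infty>0$ is the prescribed temperature at infinity.

The classical theory of one-dimensional nonlinear thermoelasticity deals with small data, see Slemrod \cite{Sl} for bounded intervals and Hrusa and Tarabek \cite{HT} for the line. For hyperbolic-parabolic systems on the line, Kawashima \cite{Ka} and Liu and Zeng \cite{LZ} showed that small localized perturbations decay like $t^{-1/4}$ in $L^2$ and split into diffusion waves. For large perturbations of a viscous gas in unbounded domains we refer to \cite{LL} and to the recent decay estimates in \cite{LiLiu}.

The large-data theory of \eqref{eq} on a bounded interval is due to Bies and Cie\'slak. They constructed global regular solutions in \cite{BC1}, and proved in \cite[Theorem 1.1]{BC2} that $(u_x,u_t,\theta)\to(0,0,\theta_\infty)$ in $L^2(I)$. Cie\'slak, Jendrej and Stinner \cite{CJS} found the exponential rate of this convergence. Winkler \cite{W1,W2} obtained well-posedness and stabilization for rough data, and exponential convergence for such data is proved in \cite{BC3}. Bies and Fuest \cite{BF} extended the convergence theorem to nonlinear constitutive laws.

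In these works on \eqref{eq} the interval is fixed and bounded. The exponential rate is at most of order $\ell^{-2}$, so an exponential estimate gives no decay at all for $t\ll\ell^2$. We show that a long string loses almost all of its mechanical energy in exactly that period, and we find the optimal bound in $t$ and $\ell$ together.

Assume that $u_0\in H^1_{\rm loc}(\overline I)$ vanishes on $\partial I$ and that, for some $K\geq1$ of arbitrary size,
\begin{equation}\label{data}
\alpha+\|\log\theta_0\|_{L^\infty(I)}+\ell^{-1}\leq K,\qquad\text{where }\ \alpha:=\sum_{p=1,2}\|(u_{0,x},v_0,\theta_0-\theta_\infty)\|_{L^p(I)} .
\end{equation}
All data considered in \cite{BC2} satisfy this with some $K$. Let $-\lambda(\ell)$ be the largest real part of a root of
\begin{equation}\label{cubic}
z^3+\xi^2z^2+(1+\mu^2\theta_\infty)\xi^2z+\xi^4=0,\qquad \xi=\pi/\ell .
\end{equation}
Then $\lambda(\infty)=0$, and
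\[
\lambda(\ell)=\frac{\min\{1,\mu^2\theta_\infty/2\}}{1+\mu^2\theta_\infty}\,\frac{\pi^2}{\ell^2}+O(\ell^{-3})\quad\text{as }\ell\to\infty.
\]
Our main result reads as follows.

\begin{tw}\label{main}
Under the assumption \eqref{data}, problem \eqref{eq} has a unique global weak solution. There is $\ell_0$, depending only on $\mu^2\theta_\infty$, such that for $\ell_0\leq\ell\leq\infty$ and all $t\geq0$
\begin{equation}\label{rate}
\|(u_x,u_t,\theta-\theta_\infty)(t)\|_{L^2(I)}\leq C\,\alpha\,\big(1+\min\{t,\ell^2\}\big)^{-1/4}\,e^{-\lambda(\ell)t},
\end{equation}
where $C$ depends only on $\mu,\theta_\infty$ and $K$. For $\ell<\ell_0$ the same holds with $\lambda(\ell)$ replaced by a positive constant depending only on $\mu,\theta_\infty$ and $K$.

The estimate is optimal. For every finite $\ell\geq\ell_0$ there are smooth data, satisfying \eqref{data} with $\alpha>0$ and with $K$ independent of $\ell$, for which the reverse of \eqref{rate} holds for all $t\geq0$ with a positive constant independent of $\ell$.
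\end{tw}

In particular, the convergence in \cite{BC2} is uniform with respect to the length. The string comes within distance $\delta$ of equilibrium in time $O(\delta^{-4})$, however long it is.

The second theorem describes the shape of the string during this process. Replacing $(u,\theta,\mu)$ by $(u/\sqrt{\theta_\infty},\theta/\theta_\infty,\mu\sqrt{\theta_\infty})$, we assume from now on that $\theta_\infty=1$. Put $L=2\ell$. Let $\Omega=\R/L\mathbb Z$ if $L<\infty$ and $\Omega=\R$ otherwise. We extend the data to $\Omega$ by reflection at the finite endpoints of $I$, oddly for $u_0,v_0$ and evenly for $\theta_0$. Set
\begin{equation}\label{const}
\begin{gathered}
c=\sqrt{1+\mu^2},\qquad \gamma=\frac{\mu^2}{4c},\qquad b_0=\frac1{c^2},\qquad b_\pm=b=\frac{\mu^2}{2c^2},\\
r_0=(-\mu,0,1),\qquad r_\pm=(1/\mu,\mp c/\mu,1),\qquad
\K[f_1,f_2](x)=\frac1L\int_\Omega f_1(x-2z)f_2(x-z)\,dz,
\end{gathered}
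\end{equation}
with $\K=0$ if $L=\infty$. The index $j$ runs over $\{-,0,+\}$, identified with $\{-1,0,1\}$. Let $Y=(Y_-,Y_0,Y_+)$ solve, on $\Omega$,
\begin{equation}\label{res}
\begin{cases}
\partial_tY_0=b_0\partial_x^2Y_0,\\
\partial_tY_\pm\pm c\,\partial_xY_\pm\pm\gamma\,\partial_x\big(Y_\pm^2+2\K[Y_\mp,Y_0]\big)=b\,\partial_x^2Y_\pm,\\
Y_j(0)=b_j\,r_j\cdot\big(u_{0,x},\ v_0,\ \theta_0-1+\tfrac12v_0^2+\tfrac12u_{0,x}^2\big).
\end{cases}
\end{equation}

\begin{tw}\label{profile}
Let $\theta_\infty=1$ and assume \eqref{data}. There is $C=C(\mu,K)$ such that
\[
\Big\|(u_x,u_t,\theta-1)(t)-\sum_jY_j(t)\,r_j\Big\|_{L^2(I)}\leq C\,t^{-\frac14-\frac1{36}}\qquad\text{for }1\leq t\leq K\ell^2 .
\]
\end{tw}

Physically, the initial disturbance splits into a standing entropy wave $Y_0$ and two sound waves $Y_\pm$. On an infinite string they separate for good, and one obtains the picture of \cite{Ka,LZ} without any smallness assumption. On a finite string, sound is reflected at the ends and crosses the entropy wave about $\ell$ times before it dies out. The crossings add up to the term $\K$, which scales like the Burgers term when $x\sim\ell$, $t\sim\ell^2$ and $Y\sim1/\ell$. System \eqref{res} is a viscous version of the equations derived by Majda and Rosales \cite{MR} for small periodic waves in gas dynamics. We do not claim that the exponent $1/36$ is optimal.

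Let us explain the proof. The decay $t^{-1/4}$ is critical for a quadratic flux, so Duhamel's formula alone gives it only for small data. For large data we prove an $L^1$ bound, although the system has no $L^1$ contraction property. In Section \ref{sec:ind} we bound the temperature and the total dissipation independently of $\ell$. In Section \ref{sec:waves} we extract three scalar waves from the solution. The entropy wave is driven only by the entropy production, which is integrable. The forcing of a sound wave by the other two waves is removed, up to the resonant term, by a normal form in the spirit of \cite{Sh,Sc}. The remaining errors are proportional to the dissipation on dyadic time intervals. This leads, in Section \ref{sec:rate}, to a linear Gr\"onwall inequality with square-summable coefficients and to Theorem \ref{main}. Theorem \ref{profile} is proved in Section \ref{sec:prof}.

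\section{Preliminaries}

In this section we fix the notion of solution and collect the linear tools. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\bar f=L^{-1}\int_\Omega f$, which is $0$ if $L=\infty$. Unless stated otherwise, the constants $C$, $\nu>0$ and those hidden in $\ls$ and $\approx$ depend only on $\mu$ and $K$.

With $w=u_x$ and $v=u_t$, the reflected problem is
\begin{equation}\label{sys}
w_t=v_x,\qquad v_t=w_x+\mu\theta_x,\qquad \theta_t-\theta_{xx}=\mu(\theta v)_x-\mu\theta_xv\qquad\text{in }\Omega .
\end{equation}
It is invariant under
\begin{equation}\label{sym}
(w,v,\theta)(t,x)\mapsto(w,-v,\theta)(t,-x).
\end{equation}
By uniqueness, the symmetry of the reflected data persists, and it encodes the boundary conditions.

\begin{defi}\label{def}
A weak solution on $[0,T]$ is a distributional solution of \eqref{sys} with $w,v,\theta-1\in C([0,T];L^2)$ and $\theta_x\in L^2(0,T;L^2)$, which attains the initial data. The displacement is $u=u_0+\int_0^tv\,ds$.
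\end{defi}

The solutions of \cite{BC1,BC2} belong to this class. Every weak solution has $\theta_t\in L^2(0,T;H^{-1})$. Hence the usual chain rule gives, for $\Gamma\in C^2$ with $\Gamma''$ bounded on the range of $\theta$,
\begin{equation}\label{chain}
\Gamma(\theta)_t-\Gamma(\theta)_{xx}=\mu\big(\theta\Gamma'(\theta)v\big)_x-\Gamma''(\theta)\theta_x^2-\mu\big(\theta\Gamma'(\theta)\big)_xv .
\end{equation}

We shall use the elementary inequalities
\begin{equation}\label{GN}
\|f\|_\infty^2\leq2\|f\|\|f_x\|+L^{-1}\|f\|^2,\qquad \|f\|\ls\kappa^{-1/2}\|f\|_1+\kappa\|f_x\|\quad(0<\kappa\leq L).
\end{equation}
If $\bar f=0$, the term with $L^{-1}$ and the restriction $\kappa\leq L$ can be dropped. If $\hat f$ is supported in $[-1,1]$, Bernstein's inequality gives $\|f\|_\infty\ls\|f\|\ls\|f\|_1$. The heat kernel $G_t$ of $\Omega$ satisfies, for $k=1,2,3$,
\begin{equation}\label{heat}
\|G_t\|_\infty\ls1+t^{-\frac12},\quad\|\partial_x^kG_t\|_1\ls t^{-\frac k2},\quad\|\partial_x^kG_t\|\ls t^{-\frac14-\frac k2},\quad\int_0^\infty\|\partial_xG_t\|_1\,dt\ls L .
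\end{equation}
The last bound follows from the second one and from $\|\partial_xG_t\|_1\leq L^2\|\partial_x^3G_t\|_1$.

On bounded intervals, well-posedness for $L^2$ data is due to Winkler \cite{W1}. The following argument works for all lengths.

\begin{lem}\label{local}
There is a unique weak solution on an interval $[0,T]$, where $T>0$ depends only on $\mu$ and on upper bounds for $L^{-1}$ and $\|(w_0,v_0,\theta_0-1)\|$. It satisfies $\theta\geq0$.
\end{lem}
\begin{proof}
Let $T\leq1$ and $X=C([0,T];L^2)\cap L^2(0,T;H^1)$. This space embeds in $L^4(0,T;L^\infty)$. Given $\vartheta=\theta-1\in X$, solve the first two equations of \eqref{sys}. Then $\|v\|_{L^\infty L^2}\ls\|(w_0,v_0)\|+\|\vartheta\|_X$. Insert $\theta$ and $v$ into the right-hand side of the third equation. By the energy estimate, its solution $1+\tilde\vartheta$ obeys
\[
\|\tilde\vartheta\|_X\ls\|\theta_0-1\|+\|\theta v\|_{L^2L^2}+\|\theta_xv\|_{L^{4/3}L^1}\ls\|\theta_0-1\|+T^{1/4}(1+\|\vartheta\|_X)\|v\|_{L^\infty L^2}.
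\]
The same bilinear bounds apply to differences. Thus $\vartheta\mapsto\tilde\vartheta$ is a contraction on any sufficiently large ball once $T$ is small, which gives existence and uniqueness. Testing with the negative part $\theta^-$ and using \eqref{GN}, we get
\[
\frac12\ddt\|\theta^-\|^2\leq-\|\theta^-_x\|^2+2|\mu|\|v\|\|\theta^-\|_\infty\|\theta_x^-\|\ls(1+\|v\|^4)\|\theta^-\|^2 .
\]
Hence $\theta^-=0$.
\end{proof}

We shall see that $\tau:=\log\theta$ is bounded. By \eqref{chain}, the vector $U=(w,v,\tau)$ then solves
\begin{equation}\label{U}
U_t+AU_x-BU_{xx}=N:=(0,\,g(\tau)_x,\,\tau_x^2),\qquad
A=-\begin{pmatrix}0&1&0\\1&0&\mu\\0&\mu&0\end{pmatrix},
\end{equation}
where $B=\operatorname{diag}(0,0,1)$ and $g(\tau)=\mu(e^\tau-1-\tau)$. We abbreviate $g(\tau)$ to $g$. The vectors $r_j$ from \eqref{const} are orthogonal, $Ar_j=jc\,r_j$, and $b_j=|r_j|^{-2}$. The characteristic polynomial of $-i\xi A-\xi^2B$ is the one in \eqref{cubic}.

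\begin{lem}\label{lin}
There is $\xi_*\in(0,1]$, depending only on $\mu$, such that for $|\xi|\leq\xi_*$ we have $-i\xi A-\xi^2B=\sum_j\Lambda_j(\xi)P_j(\xi)$ with complementary projections $P_j$, where
\[
\Lambda_j=-ijc\xi-b_j\xi^2+O(\xi^3),\qquad P_j=b_j\,r_j\otimes r_j+O(\xi),
\]
$\frac12b_j\xi^2\leq-\operatorname{Re}\Lambda_j\leq2b_j\xi^2$, and $P_j$ maps $(0,0,1)$ to a vector of length at least $\nu$. Moreover,
\[
\mathcal R(t,\xi):=e^{-t(i\xi A+\xi^2B)}-\sum_je^{-t(ijc\xi+b_j\xi^2)}b_j\,r_j\otimes r_j\quad\text{satisfies}\quad|\mathcal R(t,\xi)|\ls|\xi|e^{-\nu\xi^2t}.
\]
\end{lem}
\begin{proof}
The eigenvalues of $A$ are simple. So those of $A-i\xi B$, and the eigenprojections, are analytic near $\xi=0$ \cite[Chapter II]{Kato}. The first-order correction of the $j$-th eigenvalue is $-i\xi\,r_j\cdot Br_j/|r_j|^2=-i\xi b_j$. This gives the expansions and, for small $\xi_*$, the two bounds following them. Finally, $|\mathcal R|\ls\sum_j(|\xi|+t|\xi|^3)e^{-b_j\xi^2t/2}$.
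\end{proof}

We also recall the maximal regularity theorem of de Simon \cite{dS}, in the self-adjoint case.

\begin{lem}\label{maxreg}
For $1<p<\infty$ there is $C_p$ such that, for every nonnegative self-adjoint operator $\mathsf A$ on a Hilbert space $H$,
\[
\Big\|\int_0^t\mathsf Ae^{-(t-s)\mathsf A}f(s)\,ds\Big\|_{L^p(0,\infty;H)}\leq C_p\|f\|_{L^p(0,\infty;H)}.
\]
\end{lem}

Finally, we introduce a companion of the operator $\K$. Let $m(z)=1-z/L$ on $(0,L)$, extended periodically if $L<\infty$ and by zero otherwise. Then $|m|\leq1$ and $m'=\delta_0-1/L$, so that $(m*f)_x=f-\bar f$. Put
\[
\M[f_1,f_2](x)=\int_\Omega m(z)f_1(x-2z)f_2(x-z)\,dz .
\]
The substitution $z\mapsto x-z$ and Minkowski's inequality give, for $1\leq p\leq\infty$,
\begin{equation}\label{KMb}
\|\M[f_1,f_2]\|_p\leq\|f_1\|_p\|f_2\|_1,\qquad\|\K[f_1,f_2]\|_p\leq L^{-1}\|f_1\|_p\|f_2\|_1 .
\end{equation}
Also $\|\K[f_1,f_2]\|_\infty\leq L^{-1}\|f_1\|\|f_2\|$, whence $\|\K[f_1,f_2]\|_1\leq\|f_1\|\|f_2\|$. Integration by parts in $z$ yields
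\begin{equation}\label{KMi}
\begin{gathered}
2\M[f_{1,x},f_2]+\M[f_1,f_{2,x}]=f_1f_2-\K[f_1,f_2],\\
\K[f_1,f_{2,x}]=-2\K[f_{1,x},f_2]=2\,\partial_x\K[f_1,f_2].
\end{gathered}
\end{equation}

\section{Time- and length-independent estimates}\label{sec:ind}

This section contains the bounds which do not use the $L^1$ norm of the data. We begin with the temperature. For a fixed interval it was bounded in \cite{BC2} by Moser iteration. Here we use the heat kernel, which treats both bounds at once. Let
\[
\mathfrak e=\tfrac12(v^2+w^2)+\theta-1-\tau,\qquad\E(t)=\int_\Omega\mathfrak e\,dx .
\]

\begin{tw}\label{bounds}
The weak solution is global, $\|\tau(t)\|_\infty\ls1$ and $\E(t)\approx\|U(t)\|^2$. Moreover,
\begin{equation}\label{second}
\mathfrak e_t=\big(vw+(\theta-1)(\mu v+\tau_x)\big)_x-\tau_x^2,\qquad\E'=-\|\tau_x\|^2,
\end{equation}
and $\|\tau(t)\|_\infty\ls\E(t-1)^{1/2}$ for $t\geq1$.
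\end{tw}
\begin{proof}
Consider a solution on $[0,T]$ and let $\Theta=\Gamma(\theta)$ be either $\theta^2$ or $(\theta+\eps)^{-1}$. In both cases $|\theta\Gamma'|\leq2\Gamma$ and $|(\theta\Gamma')'|^2\leq8\Gamma\Gamma''$. So \eqref{chain} and Young's inequality give $\Theta_t-\Theta_{xx}\leq\mu(\theta\Gamma'v)_x+2\mu^2\Theta v^2$. By \eqref{heat}, for $s<t\leq s+1$,
\begin{equation}\label{duh}
\Theta(t)\leq G_{t-s}*\Theta(s)+C\int_s^t(t-t')^{-3/4}\big(\|v\|+\|v\|^2\big)\|\Theta\|_\infty\,dt' .
\end{equation}
The function $\|\Theta\|_\infty$ is integrable in time. The singular Gr\"onwall lemma \cite[Lemma 7.1.1]{He} therefore bounds it on $[0,T]$, uniformly in $\eps$. Thus $\tau$ is bounded on $[0,T]$, and we may take $\eps=0$. Now \eqref{second} follows from \eqref{chain} and the energy identity of the wave equation. In particular, $\|v\|^2\leq2\E(0)\ls1$.

Let $\Theta^*$ be the supremum of $\Theta$ on $[0,T]\times\Omega$. Fix $\delta\in(0,1]$, depending only on $\mu$ and $K$, such that the last term of \eqref{duh} is at most $\Theta^*/4$ whenever $t-s\leq\delta$. For $t\leq\delta$ we take $s=0$ and get $\Theta(t)\leq C+\Theta^*/4$. For $t>\delta$ we take $s=t-\delta$. Since $e^\tau-1-\tau\geq|\tau|/e$ for $|\tau|\geq1$, the set $\{|\tau(s)|>k\}$ has measure at most $C/k$ for $k\geq1$. Hence
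\[
\Theta(t)\leq e^{2k}+C\delta^{-1/2}k^{-1}\Theta^*+\Theta^*/4 .
\]
Choosing $k$ large gives $\Theta^*\ls1$. So $\|\tau\|_\infty\ls1$ and $\E\approx\|U\|^2$, and Lemma \ref{local} continues the solution for all time. Finally, \eqref{duh} with $s=t-1$ gives $\Theta(t)-1\ls\E(t-1)^{1/2}$ for both $\Theta=\theta^2$ and $\Theta=\theta^{-1}$.
\end{proof}

Identity \eqref{second} controls only $\tau_x$. To reach $v$ and $w$ we add cross terms, following the idea of \cite{SK}. A functional of this kind is used in \cite{BC3} on a fixed interval. We build ours with $J=(1-\partial_x^2)^{-1}$, so that no constant depends on the length. Put
\[
d[U]=\|\tau_x\|^2+\langle Jv_x,v_x\rangle+\langle Jw_x,w_x\rangle,\qquad d=d(t)=d[U(t)],\qquad\omega=\|\tau\|_\infty+\|U\| .
\]

\begin{lem}\label{diss}
{\rm(a)} We have $\int_t^\infty d\,ds\ls\E(t)$. If $L<\infty$, then
\begin{equation}\label{poin}
\|U\|\ls\|U-\bar U\|\ls Ld^{1/2},\qquad\E(t)\ls\E(s)e^{-\nu(t-s)/L^2}\quad(t\geq s).
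\end{equation}
{\rm(b)} Let $0<\xi_1\leq1$ and let $\Pi$ be the Fourier projection onto $\{|\xi|>\xi_1\}$. There is a functional $\cH\approx\|\Pi U\|^2$ such that
\[
\cH'\leq-\nu_0\,d[\Pi U]+C_{\xi_1}\omega\,d,\qquad\nu_0\,d[\Pi U]\geq\nu_1\cH,
\]
where $\nu_0,\nu_1>0$ depend only on $\mu$ and $\xi_1$.
\end{lem}
\begin{proof}
Let $X[U]=2\mu^{-1}\langle J\tau,v_x\rangle+\langle Jv,w_x\rangle$, so that $|X[U]|\leq C_\mu\|U\|^2$. By \eqref{U},
\begin{align*}
\ddt X[U]={}&\langle Jv_x,v_x\rangle+\langle Jw_x,w_x\rangle+\frac2\mu\langle J\tau_{xx},v_x\rangle+\Big(\mu-\frac2\mu\Big)\langle J\tau_x,w_x\rangle-2\langle J\tau_x,\tau_x\rangle\\
&+\frac2\mu\langle\tau_x^2,Jv_x\rangle+\Big\langle g_x,J\Big(w_x-\frac2\mu\tau_x\Big)\Big\rangle .
\end{align*}
We have $\|Jv_x\|_\infty\ls\|v\|$ and $|g_x|\ls|\tau\tau_x|$. The same computation applies to $\Pi U$, which solves \eqref{U} with the source $\Pi N$. Thus, for $\Pi$ as in (b) or $\Pi=\operatorname{Id}$,
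\begin{equation}\label{cross}
\ddt X[\Pi U]\geq\tfrac12d[\Pi U]-C_\mu\|\Pi\tau_x\|^2-C\omega\|\tau_x\|d^{1/2}.
\end{equation}
Since $\omega\ls1$, for small $\eps$ we get $\E-\eps X[U]\approx\E$ and $(\E-\eps X[U])'\leq-\nu d$. This proves the first claim.

Let $L<\infty$. The means of $w$, $v$ and $\theta-1+\frac12(v^2+w^2)$ are conserved, and they vanish initially. Hence $L^{1/2}|\bar\theta-1|\ls\|(v,w)\|$. Also $\|\theta-\bar\theta\|\leq\|\theta-e^{\bar\tau}\|\ls\|\tau-\bar\tau\|$. So $\|U\|\ls\|U-\bar U\|$. Parseval's identity gives $\|U-\bar U\|^2\ls L^2d$, and the exponential decay follows.

For (b), we compute $\frac12\ddt\|\Pi U\|^2=-\|\Pi\tau_x\|^2+\langle\Pi v,g_x\rangle+\langle\Pi\tau,\tau_x^2\rangle$. Here $\|\Pi U\|^2\leq2\xi_1^{-2}d[\Pi U]$, and $\|\Pi\tau\|_\infty\ls\omega$ by Bernstein's inequality. In view of \eqref{cross}, we can take $\cH=\frac12\|\Pi U\|^2-\eps X[\Pi U]$ with a small $\eps=\eps(\mu)$.
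\end{proof}

\section{Estimates for the sound waves and the entropy wave}\label{sec:waves}

We now extract from $U$ three scalar waves and derive equations for them which are suited to $L^1$ estimates.

Fix an even real Schwartz function $\rho_1$ with $\hat\rho_1=1$ on $[-\frac12,\frac12]$ and $\hat\rho_1=0$ outside $[-1,1]$. Let $\rho(x)=\xi_0\rho_1(\xi_0x)$, where $\xi_0\leq\xi_*$. Convolutions with $\rho$ are taken over $\R$. Put $V=\rho*U$ and $\cL_j=\partial_t+jc\,\partial_x-b_j\partial_x^2$. We define $y=(y_-,y_0,y_+)$ by
\begin{equation}\label{y}
\cL_jy_j=b_jr_j\cdot\rho*N=-\frac{j\mu}{2c}\,\rho*g_x+b_j\,\rho*\tau_x^2,\qquad y_j(0)=b_jr_j\cdot V(0).
\end{equation}
Since $N\in L^1_{\rm loc}([0,\infty);L^1)$, each $y_j(t)$ is integrable together with all its space derivatives. The equation for $y_0$ does not contain $g$. So \eqref{second} gives $\|y_0\|_1\ls\alpha$ and $\|y_{0,x}\|_1\leq C\xi_0$, with constants independent of $\xi_0$. We fix $\xi_0=\xi_0(\mu,K)$ so small that
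\begin{equation}\label{small}
\frac\gamma c\|y_{0,x}(t)\|_1\leq\frac12\qquad\text{for all }t\geq0 .
\end{equation}
Note that $\|U-V\|^2+\|V_x\|^2\ls d$. The remainder $R=V-\sum_jy_jr_j$ is given by
\begin{equation}\label{R}
\hat R(t)=\hat\rho\,\mathcal R(t)\hat U(0)+\int_0^t\hat\rho\,\mathcal R(t-s)\hat N(s)\,ds .
\end{equation}

We work on the intervals $I_n=[t_n,t_{n+1}]$, where $t_n=2^n-1$ and $n\geq0$. The energy and the dissipation are measured by two slowly varying sequences, in analogy with the frequency envelopes of \cite{Tao}:
\begin{gather*}
h_0=\alpha+\E(0)^{1/2},\qquad h_{n+1}=\max\big\{\E(t_{n+1})^{1/2},\,2^{-1/3}h_n\big\},\\
q_n=2^{-n/2}\alpha+\sum_{k=0}^n2^{-(n-k)/2}\Big(\int_{I_k}d\,dt\Big)^{1/2}.
\end{gather*}
We have $h_k\leq2^{(n-k)/3}h_n$ for $k\leq n$. Lemma \ref{diss}(a) and Young's inequality for sequences therefore give
\begin{equation}\label{env}
q_n\ls h_n\ls\alpha,\qquad\sum_nq_n^2\ls1 .
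\end{equation}
When $n$ is fixed, we write $S=2^n$, $h=h_n$, $q=q_n$, and $\|\cdot\|_{p,p'}$ for the norm of $L^p(I_n;L^{p'}(\Omega))$, with arbitrary exponents $p,p'$.

\begin{lem}\label{rem}
For every $n$,
\begin{gather}
\|R\|_{\infty,2}\ls q(h+S^{-1/4}),\qquad\|R_x\|_{2,2}\ls q,\qquad\|R\|_{2,2}+\|R_x\|_{1,2}\ls S^{1/4}q,\label{Rest}\\
\|f\|_{\infty,2}+\|f\|_{4,\infty}\ls h,\qquad\|f_x\|_{2,2}\ls q\qquad\text{for }f\in\{\tau,V,y\}.\label{basic}
\end{gather}
\end{lem}
\begin{proof}
Let $I_n^*=[t_{n-1},t_{n+1}]$, with $t_{-1}=0$. By \eqref{GN} and \eqref{poin}, $\|\tau\|_\infty^2+\|V\|_\infty^2\ls\|U\|d^{1/2}$. This proves \eqref{basic} for $\tau$ and $V$, even on $I_n^*$. Consequently,
\begin{equation}\label{N}
\|g_x\|_{L^2(I_n^*;L^1)}+\|g_x\|_{L^{4/3}(I_n^*;L^2)}\ls hq,\qquad\|\tau_x^2\|_{L^1(I_n^*;L^1)}\ls q^2\ls hq .
\end{equation}
By Lemma \ref{lin}, for $k=0,1$ the multiplier $\xi^k\hat\rho\,\mathcal R(t,\xi)$ maps $L^1$ to $L^2$ with norm at most $C(1+t)^{-3/4-k/2}$. This is uniform in $L$, because the multiplier vanishes at $\xi=0$.

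For $t\in I_n$ we split \eqref{R} into two parts. The first consists of the initial term and the integral over $[0,t_{n-1}]$. Since $\|N\|_1\ls d^{1/2}+d$, we have $\|U(0)\|_1+\int_0^{t_{n-1}}\|N\|_1ds\ls S^{1/2}q$. So the $k$-th derivative of this part has $L^2$ norm at most $CS^{-1/4-k/2}q$, which agrees with \eqref{Rest}.

The second part is the integral over $[t_{n-1},t]$. The kernel $(1+t)^{-5/4}$ belongs to $L^1\cap L^2(0,\infty)$. The kernel $(1+t)^{-3/4}$ belongs to $L^2\cap L^\infty(0,\infty)$, and its integral over $(0,2S)$ is $O(S^{1/4})$. Young's inequality in time and \eqref{N} now give all the bounds in \eqref{Rest}, except for the contribution of $g_x$ to $\|R_x\|_{1,2}$. The Fourier transform of that contribution is bounded by
\[
C\int_{t_{n-1}}^t\xi^2e^{-\nu\xi^2(t-s)}|\widehat{g_x}(s,\xi)|\,ds .
\]
We apply Lemma \ref{maxreg} with $p=4/3$ to the operator of multiplication by $\nu\xi^2$. By \eqref{N}, the contribution is $O(hq)$ in $\|\cdot\|_{4/3,2}$, hence $O(S^{1/4}hq)$ in $\|\cdot\|_{1,2}$. This proves \eqref{Rest}.

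Finally, $\bar R=0$. So \eqref{GN} and \eqref{Rest} show that $R$ satisfies \eqref{basic}, and therefore so does $y$.
\end{proof}

The entropy wave enjoys better estimates.

\begin{lem}\label{ent}
For every $n$,
\[
\|y_{0,x}\|_{\infty,1}+\|y_{0,xxx}\|_{1,1}\ls S^{-1/2}+q^2,\qquad\|y_{0,x}\|_{2,1}+\|y_{0,xx}\|_{1,1}\ls1+S^{1/4}q .
\]
Moreover, $\int_0^\infty L^{-1}\|y_{0,x}\|_1\,dt\ls1$.
\end{lem}
\begin{proof}
By \eqref{y} and \eqref{heat}, for $t\in I_n$ and $k=1,2,3$,
\[
\|\partial_x^ky_0(t)\|_1\ls S^{-k/2}+\int_{t_{n-1}}^t(1+t-s)^{-k/2}d(s)\,ds .
\]
Minkowski's inequality gives the first two claims, where we bound $\log(2S)$ by $CS^{1/4}$. The last claim follows from Duhamel's formula and the last bound in \eqref{heat}.
\end{proof}

We turn to the sound waves. Call a function $f$ \emph{admissible} if $f=f^{(1)}+f^{(2)}$, where
\[
\|f^{(1)}\|_{1,1}\ls h(1+S^{1/4}q)\ \text{ for every }n,\qquad\|f^{(2)}(t)\|_1\ls\big(d+\|y_{0,xxx}\|_1\big)\|y(t)\|_1\ \text{ for a.e. }t .
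\]
We write $f_1\equiv f_2$ if $f_1-f_2$ is admissible. Let $\eta=y_-+y_0$ and
\begin{equation}\label{nf}
\tilde y_+=y_++\frac\gamma c(Z_1+Z_2),\qquad Z_1=\tfrac12y_-^2+y_-y_0+y_0^2,\qquad Z_2=\M[y_-,y_{0,x}] .
\end{equation}
The symmetry \eqref{sym} exchanges $y_+$ and $y_-$. We use it to define $\tilde y_-$ and to transfer every statement about one sound wave to the other. The next proposition is the key step of the paper.

\begin{prop}\label{normal}
We have
\begin{gather}
\cL_+\tilde y_++\gamma\,\partial_x\big((y_++2\eta)y_++2\K[y_-,y_0]\big)\equiv0,\label{nf1}\\
\cL_+\tilde y_++\gamma\,\partial_x\big((y_++2\eta)\tilde y_+\big)+\gamma\K[y_-,y_{0,x}]\equiv0.\label{nf2}
\end{gather}
\end{prop}
\begin{proof}
If $f_1,f_2,f_3$ satisfy \eqref{basic}, then $f_{1,x}f_{2,x}$ and $f_1f_2f_{3,x}$ are admissible. Indeed, their norms $\|\cdot\|_{1,1}$ are $O(q^2)$ and $O(S^{1/4}h^2q)$, respectively.

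We first express the source in \eqref{y} through $y$. Let $\tau_\rho=\rho*\tau$. Then
\[
\big(\rho*g(\tau)-g(\tau_\rho)\big)_x(x)=\int_\R\rho(z)\big[g'(\tau(x-z))-g'(\tau_\rho(x))\big]\tau_x(x-z)\,dz .
\]
Since $\|\tau(\cdot-z)-\tau_\rho\|\ls(1+|z|)\|\tau_x\|$, this has $L^1$ norm $O(d)$, and so does $\rho*\tau_x^2$. Next, $(g(\tau_\rho)-\frac\mu2\tau_\rho^2)_x=O(\tau_\rho^2|\tau_{\rho,x}|)$ is admissible. Finally, $\tau_\rho-(y_++\eta)$ is the third component of $R$, so Lemma \ref{rem} gives
\[
\big\|\big(\tau_\rho^2-(y_++\eta)^2\big)_x\big\|_{1,1}\ls h\|R_x\|_{1,2}+q\|R\|_{2,2}\ls S^{1/4}hq .
\]
We have shown that
\begin{equation}\label{s1}
\cL_+y_+\equiv-\gamma\big((y_++\eta)^2\big)_x .
\end{equation}

To differentiate $Z_1$ and $Z_2$, we use
\[
\cL_+y_-=2c\,y_{-,x}+\cL_-y_-,\qquad\cL_+y_0=c\,y_{0,x}+\cL_0y_0+(b_0-b)y_{0,xx},
\]
and the rule $\cL_+(f_1f_2)=f_2\cL_+f_1+f_1\cL_+f_2-2bf_{1,x}f_{2,x}$, which holds for $\M$ as well. The products $y_k\cL_jy_j$ are admissible, because $\|\rho*N\|_{1,2}\ls S^{1/4}hq$ by \eqref{N}. The products $y_ky_{0,xx}$ are admissible, because $\|y_{0,xx}\|_\infty\leq\|y_{0,xxx}\|_1$. Hence
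\begin{equation}\label{s2}
c^{-1}\cL_+Z_1\equiv(\eta^2)_x-y_-y_{0,x}.
\end{equation}
For $Z_2$, two applications of \eqref{KMi} give the identity
\begin{align*}
\cL_+Z_2={}&c\big(y_-y_{0,x}-\K[y_-,y_{0,x}]\big)+\M[\cL_-y_-,y_{0,x}]\\
&+\M[y_-,\partial_x\cL_0y_0+b_0y_{0,xxx}]-b\big(y_-y_{0,xx}-\K[y_-,y_{0,xx}]\big).
\end{align*}
By \eqref{KMb}, the second line has $L^1$ norm at most $C(d+\|y_{0,xxx}\|_1)\|y\|_1$. By \eqref{N} and Lemma \ref{ent},
\[
\|\M[\cL_-y_-,y_{0,x}]\|_{1,1}\ls hq\|y_{0,x}\|_{2,1}+q^2\|y_{0,x}\|_{\infty,1}\ls h(1+S^{1/4}q).
\]
Thus $c^{-1}\cL_+Z_2\equiv y_-y_{0,x}-2\partial_x\K[y_-,y_0]$. Together with \eqref{s1} and \eqref{s2}, this is \eqref{nf1}.

To deduce \eqref{nf2}, we check that $(y_kZ_1)_x$ and $(y_kZ_2)_x$ are admissible. The first is $O(|y|^2|y_x|)$. For the second, \eqref{KMb} with $p=2$ gives
\[
\|(y_kZ_2)_x\|_{1,1}\ls hq\|y_{0,x}\|_{2,1}+h^2\|y_{0,xx}\|_{1,1}\ls h(1+S^{1/4}q).\qedhere
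\]
\end{proof}

\section{The rate of convergence}\label{sec:rate}

Here we prove Theorem \ref{main}. We first obtain the algebraic factor. It makes the solution small enough, from time $\ell^2$ on, for the linear part to dictate the exponent.

\begin{prop}\label{alg}
For all $t\geq0$ and $n\geq0$,
\[
\|U(t)\|\ls\alpha(1+t)^{-1/4}e^{-\nu t/L^2},\qquad\|y(t)\|_1\ls\alpha,\qquad q_n\ls h_n\ls\alpha\,2^{-n/4}.
\]
\end{prop}
\begin{proof}
Let $H_n=2^{n/4}h_n$ and $M_n=\alpha+\sup_{t\leq t_{n+1}}\|y(t)\|_1$. We estimate each of these sequences by the other.

Multiply \eqref{nf2} by $\operatorname{sgn}\tilde y_+$ and integrate. The drift is in divergence form and drops out, while the diffusion has the favourable sign. Thus $\ddt\|\tilde y_+\|_1\leq\|f\|_1+\gamma L^{-1}\|y_{0,x}\|_1\|y_-\|_1$ with an admissible $f$. By \eqref{KMb} and \eqref{small}, $\|\tilde y_\pm-y_\pm\|_1\leq C\alpha+\frac12\|y_\mp\|_1$. Adding the estimates for the two sound waves and recalling that $\|y_0\|_1\ls\alpha$, we get, for $t\leq t_{n+1}$,
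\[
\|y(t)\|_1\ls\alpha+\sum_{k\leq n}(q_k+2^{-k/4})H_k+\int_0^t\big(d+\|y_{0,xxx}\|_1+L^{-1}\|y_{0,x}\|_1\big)\|y\|_1\,ds .
\]
The coefficient under the integral has integral $O(1)$ over $(0,\infty)$, by Lemmas \ref{diss} and \ref{ent} and by \eqref{env}. Gr\"onwall's lemma gives
\begin{equation}\label{MH}
M_n\ls\alpha+\sum_{k\leq n}(q_k+2^{-k/4})H_k\qquad\text{for every }n .
\end{equation}

Now suppose that $S=2^n\leq L^2$. For $t\in I_n$ and $0<\eps\leq1$, the monotonicity of $\E$ and \eqref{GN} with $\kappa=\eps S^{1/2}$ give
\[
\E(t_{n+1})^{1/2}\ls\|U(t)\|\ls d^{1/2}+\|R\|+\eps^{-1/2}S^{-1/4}M_n+\eps S^{1/2}\|y_x\| .
\]
We average over $I_n$ and use Lemma \ref{rem}. The first two terms contribute $O(S^{-1/4}\alpha)$ and the last one contributes $O(\eps h_n)$. For a small fixed $\eps$ we obtain $h_{n+1}\leq2^{-1/3}h_n+CS^{-1/4}M_n$, that is, $H_{n+1}\leq2^{-1/12}H_n+CM_n$. As $M_n$ is nondecreasing, it follows that $H_{n+1}\ls M_n$. By \eqref{MH} and the discrete Gr\"onwall lemma,
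\begin{equation}\label{gron}
H_{n+1}\ls\alpha\exp\Big(C\sum_{k\leq n}q_k\Big)\qquad\text{whenever }2^n\leq L^2 .
\end{equation}
We use this twice. By \eqref{env}, the sum is $O(\sqrt{n+1})$. Hence $q_k\ls h_k\ls2^{-k/4}e^{C\sqrt k}$ whenever $2^k\leq L^2$. So the sum in \eqref{gron} is in fact $O(1)$, and $H_{n+1}\ls\alpha$.

We have proved that $\|U(t)\|\ls\alpha(1+t)^{-1/4}$ for $t\leq L^2$. For $t\geq L^2$ we apply \eqref{poin} with $s=L^2$ and decrease $\nu$. This gives the first claim. It implies $h_n\ls\alpha2^{-n/4}$ for all $n$, and then \eqref{MH} gives $M_n\ls\alpha$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
Existence and uniqueness were shown in Lemma \ref{local} and Theorem \ref{bounds}. The left-hand side of \eqref{rate} is comparable to $\|U(t)\|$. Proposition \ref{alg} therefore settles the cases $\ell=\infty$ and $\ell<\ell_0$. Since $\lambda:=\lambda(\ell)\approx\ell^{-2}$ for large $\ell$, it also gives \eqref{rate} for $t\ls L^2$.

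Let $\ell_0\leq\ell<\infty$, where $\ell_0\geq\pi/\xi_*$. The frequencies form the lattice $(\pi/\ell)\mathbb Z$, and we normalize the Fourier coefficients by $\|f\|^2=L^{-1}\sum|\hat f(\xi)|^2$. For lattice points with $0<|\xi|\leq\xi_*$ we have $-\operatorname{Re}\Lambda_j(\xi)\geq\lambda$. For $|\xi|=\pi/\ell$ this is the definition of $\lambda$, and for $|\xi|\geq2\pi/\ell$ it follows from the two-sided bound in Lemma \ref{lin}. Take $\cH$ from Lemma \ref{diss}(b) with $\xi_1=\xi_*$, and put
\[
\mathcal Q=\cH+\frac1L\sum_{j,\,0<|\xi|\leq\xi_*}|P_j\hat U|^2,\qquad
\mathcal D=\nu_0\,d[\Pi U]+\frac2L\sum_{j,\,0<|\xi|\leq\xi_*}|\operatorname{Re}\Lambda_j|\,|P_j\hat U|^2 .
\]
Then $d\ls\mathcal D$, and $\mathcal Q\approx\|U\|^2$ by \eqref{poin}. We choose $\ell_0=\ell_0(\mu)$ so large that $2\lambda\leq\nu_1$. Then $\mathcal D\geq2\lambda\mathcal Q$. By \eqref{U},
\[
\mathcal Q'+\mathcal D\ls\omega\,d+d^{1/2}\|g\|\ls\big(\omega+L^{1/2}\|U\|\big)d,
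\]
where we used $\|g\|\ls\|\tau\|_\infty\|U\|$ and $\|\tau\|_\infty^2\ls\|U\|d^{1/2}\ls Ld$. For $t\geq L^2$, Proposition \ref{alg} and Theorem \ref{bounds} bound the last bracket by $Ce^{-\nu t/L^2}$. Hence there is $T_1\approx L^2$ such that
\[
\mathcal Q'\leq-2\lambda\big(1-Ce^{-\nu t/L^2}\big)\mathcal Q\qquad\text{for }t\geq T_1 .
\]
Since $\lambda L^2\ls1$ and $\mathcal Q(T_1)\ls\alpha^2/L$, we get $\mathcal Q(t)\ls\alpha^2L^{-1}e^{-2\lambda t}$ for $t\geq T_1$. This proves \eqref{rate}.

It remains to prove optimality. Let $I=(0,\ell)$ and fix a nonnegative $\chi\in C_c^\infty(0,1)$ with integral $1$. Take $u_0=v_0=0$ and $\theta_0=1+\eps(\chi-1/\ell)$. For small $\eps$ we have $\theta_\infty=1$ and $\alpha\approx\eps$, and \eqref{data} holds with a fixed $K$. At lattice points with $0<|\xi|\leq\xi_*$ we have $\hat\tau(0,\xi)=2\eps\int\chi(x)\cos(\xi x)dx+O(\eps^2)$, so $|P_j\hat U(0,\xi)|\geq\nu\eps$. Duhamel's formula gives
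\begin{equation}\label{low}
|e^{-t\Lambda_j}P_j\hat U(t,\xi)|\geq\nu\eps-C\int_0^te^{-s\operatorname{Re}\Lambda_j}\big(|\xi|\|U\|^2+\|\tau_x\|^2\big)ds .
\end{equation}

If $t\leq\ell^2$, we consider all lattice points with $0<|\xi|\leq\min\{\xi_*,\pi/\sqrt t\}$. There are at least $\nu L(1+t)^{-1/2}$ of them. For each of them the exponentials in \eqref{low} are comparable to $1$, and the integral is $O(\eps^2)$ by \eqref{rate} and \eqref{second}. So $\|U(t)\|\gtrsim\eps(1+t)^{-1/4}$ if $\eps$ is small enough, independently of $\ell$.

If $t\geq\ell^2$, we take $\xi=\pi/\ell$ and $j$ with $\operatorname{Re}\Lambda_j=-\lambda$. The integral is again $O(\eps^2)$, by \eqref{rate} and the identity $\int_0^\infty e^{\lambda s}\|\tau_x\|^2ds=\E(0)+\lambda\int_0^\infty e^{\lambda s}\E\,ds$. So $\|U(t)\|\gtrsim\eps L^{-1/2}e^{-\lambda t}$.
\end{proof}

\section{Displacement and temperature at large times}\label{sec:prof}

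In this last section we compare the waves $y_j$ with the solution of \eqref{res}. We first record that this system is well posed for integrable data.

\begin{lem}\label{Y}
System \eqref{res} has a unique mild solution $Y\in C([0,\infty);L^1)\cap C((0,\infty);L^2)$ with $t^{1/4}\|Y(t)\|\to0$ as $t\to0$. It satisfies $\bar Y=0$, $\|Y\|_1\ls1$ and $\|Y\|\ls t^{-1/4}$.
\end{lem}
\begin{proof}
The nonlinear flux is a bounded quadratic map from $L^2$ to $L^1$, and $t^{1/4}\|G_t*f\|\to0$ as $t\to0$ for $f\in L^1$. By \eqref{heat}, Duhamel's formula is thus a contraction, for short times, on a small ball of the norm $\sup t^{1/4}\|Y(t)\|$. The fixed point is continuous in $L^1$ and smooth for $t>0$. The means vanish initially and are conserved.

By \eqref{KMi} and \eqref{KMb}, the resonant term is a linear operator applied to $Y_\mp$, whose norm on every $L^p$ is at most $a(t)=\gamma L^{-1}\|Y_{0,x}\|_1$. By \eqref{heat}, $\int_0^\infty a\,dt\ls1$. Testing with $\operatorname{sgn}Y_\pm$ gives the $L^1$ bound. Testing with $Y_\pm$ and using Nash's inequality, which follows from \eqref{GN}, we find that $W=\|Y_+\|^2+\|Y_-\|^2$ satisfies $W'\leq2aW-\nu W^3$. Hence $W\ls t^{-1/2}$, and the solution is global. The bounds for $Y_0$ are those of the heat equation.
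\end{proof}

\begin{proof}[The proof of Theorem \ref{profile}]
Fix $T\in[1,K\ell^2]$, so that $L^{-1}\ls T^{-1/2}$. We prove the estimate at time $T$. By Proposition \ref{alg} and Lemmas \ref{rem} and \ref{ent}, for $1\leq t\leq T$ and all $n$,
\begin{equation}\label{facts}
\|y\|_\infty\ls\|y\|\ls t^{-1/4},\qquad\|y_{0,x}\|_1+\|\tilde y_+-y_+\|_1\ls t^{-1/2},\qquad\|y\|_{2,\infty}\ls1 .
\end{equation}

\emph{Step 1: the conservation laws.} By \eqref{second}, \eqref{y} and \eqref{res}, the term $\tau_x^2$ cancels in $\cL_j(y_j+b_j\rho*\mathfrak e-Y_j)$. What remains is the $x$-derivative of a function with $L^1$ norm $O(t^{-1/2}+d)$. The initial value $\rho*Y_j(0)-Y_j(0)$ is the derivative of a function with $L^1$ norm $O(1)$. Therefore
\begin{equation}\label{weak}
y_j-Y_j=\partial_xF_j-b_j\rho*\mathfrak e,\qquad\|F_j\|_1\ls t^{1/2},\qquad\|\rho*\mathfrak e\|_1\ls t^{-1/2}\qquad(t\geq1).
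\end{equation}
In particular, the means of $y$ and $\tilde y_+$ are $O(t^{-1/2}L^{-1})=O(t^{-1})$. For $t\geq4$ we solve the equation for $y_0-Y_0$ from the time $s=\sqrt t$, and use \eqref{weak} at that time. This gives
\begin{equation}\label{y0}
\|y_0(t)-Y_0(t)\|_1\ls(s/t)^{1/2}+s^{-1/2}\ls t^{-1/4}.
\end{equation}
For $1\leq t\leq4$ the resulting bound is trivial.

\emph{Step 2: an equation for a primitive.} Call $f$ \emph{negligible} if $\int_{I_n\cap[1,T]}\|f\|_\infty dt\ls2^{-n/4}$ for every $n$. We write $\simeq$ for equality up to a negligible function. If $f$ is admissible, then $m*f$ is negligible, by Proposition \ref{alg} and Lemma \ref{ent}. So \eqref{nf1} gives
\[
\cL_+(m*\tilde y_+)+\gamma\big(y_+^2+2y_+\eta+2\K[y_-,y_0]\big)\simeq k(t),
\]
where $k(t)=O(t^{-1/2}L^{-1})$ is the mean of the second term on the left.

To remove $y_+\eta$, we use the bounded function $\zeta=c^{-1}m*(\frac12y_-+y_0)$. The product rule for $\cL_+$ and Bernstein's inequality give
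\[
|\cL_+(y_+\zeta)-y_+\eta|\ls\|\rho*N\|+\|y\|_\infty\big(\|N\|_1+\|y_x\|+t^{-1}\big).
\]
This is negligible by \eqref{basic}, \eqref{N} and \eqref{facts}. Let $T_0=T^{2/3}$ and
\[
\varphi=m*\tilde y_++2\gamma y_+\zeta-\int_{T_0}^tk\,ds .
\]
By \eqref{nf} and \eqref{KMb}, $\|\varphi_x-y_+\|_\infty\ls\|y\|_\infty^2+t^{-1/2}\|y\|_\infty+\|y_x\|+t^{-1}$. The right-hand side is $O(2^{-n/4})$ in $L^2(I_n\cap[1,T])$, so $\varphi_x^2\simeq y_+^2$ by \eqref{facts}. Further, $\K[y_-,y_0-Y_0]$ is negligible by \eqref{KMb} and \eqref{y0}. With $\Phi=m*Y_+-\gamma\int_{T_0}^t\overline{Y_+^2}\,ds$, we arrive at
\begin{equation}\label{HJ}
\cL_+\varphi+\gamma\varphi_x^2+2\gamma\K[y_-,Y_0]\simeq0,\qquad\cL_+\Phi+\gamma\Phi_x^2+2\gamma\K[Y_-,Y_0]=0 .
\end{equation}
Both $\varphi$ and $\Phi$ are $O(1)$ on $[T_0,T]\times\Omega$, because $\int_0^TL^{-1}t^{-1/2}dt\ls1$.

\emph{Step 3: the Hopf--Cole transform.} Regarding functions on $\Omega$ as functions on $\R$, we put
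\[
\|f\|_*=\sup_{x\in\R}\,T^{-1/2}\int_x^{x+\sqrt T}|f|\,dz,\qquad[f]_*=\inf_{a\in\R}\|f-a\|_* .
\]
Then $\|f\|_*\ls\min\{\|f\|_\infty,T^{-1/2}\|f\|_1\}$. This norm is invariant under translations and reflections. So the semigroup of $\cL_+$ does not increase it, and \eqref{KMb} holds for it.

Let $\sigma_j=m*(y_j-Y_j)$ and $\Delta_+=e^{-\gamma\varphi/b}-e^{-\gamma\Phi/b}$, and define $\Delta_-$ by symmetry. We have $|\Delta_+|\approx|\varphi-\Phi|$. By \eqref{facts}, $\varphi-\Phi$ equals $\sigma_++O(t^{-1/4})$ plus a function of $t$ which vanishes at $T_0$. Together with \eqref{weak}, this gives
\[
[\sigma_\pm]_*\ls\|\Delta_\pm\|_*+t^{-1/4},\qquad\|\Delta_\pm(T_0)\|_*\ls(T_0/T)^{1/2}+T_0^{-1/4}\ls T^{-1/6}.
\]
Since $\cL_+e^{-\gamma\varphi/b}=-\frac\gamma be^{-\gamma\varphi/b}(\cL_+\varphi+\gamma\varphi_x^2)$, equations \eqref{HJ} imply
\[
|\cL_+\Delta_+|\ls|\K[Y_-,Y_0]|\,|\Delta_+|+|\K[y_--Y_-,Y_0]|+|f|
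\]
with a negligible $f$. Here $|\K[Y_-,Y_0]|\ls L^{-1}t^{-1/2}$. By \eqref{KMi} and $\bar Y_0=0$, we have $\K[y_--Y_-,Y_0]=-\frac12\K[\sigma_--a,Y_{0,x}]$ for every constant $a$. So the norm $\|\cdot\|_*$ of this term is $O(L^{-1}t^{-1/2}[\sigma_-]_*)$. Thus $\Delta=\|\Delta_+\|_*+\|\Delta_-\|_*$ satisfies
\[
\Delta(t)\ls T^{-1/6}+\int_{T_0}^tL^{-1}s^{-1/2}\Delta(s)\,ds\qquad(T_0\leq t\leq T).
\]
Gr\"onwall's lemma, and \eqref{y0} for $j=0$, now give
\begin{equation}\label{prim}
[\sigma_j(T)]_*\ls T^{-1/6}\qquad\text{for all }j .
\end{equation}

\emph{Step 4: the estimate in $L^2$.} Let $\kappa=T^{4/9}$ and $\chi_\kappa=\kappa^{-1}\chi(\cdot/\kappa)$, with $\chi$ as in Section \ref{sec:rate}. At time $T$ we have $\chi_\kappa*(y_j-Y_j)=\chi_\kappa'*\sigma_j+O(T^{-1})$. By \eqref{prim}, this is $O(\kappa^{-2}T^{1/3})$ in $L^\infty$. It is $O(1)$ in $L^1$, hence
\[
\|\chi_\kappa*(y-Y)(T)\|\ls\kappa^{-1}T^{1/6}=T^{-5/18}.
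\]
Let $f$ be $y_j$ or $Y_j$. On $[T/2,T]$ we have $\cL_jf=\partial_xF+F'$ for some functions with $\|F\|_1\ls T^{-1/2}$ and $\int_{T/2}^T\|F'\|\,dt\ls T^{-1/2}$. We apply Duhamel's formula, \eqref{heat}, and the inequality $\|\psi-\chi_\kappa*\psi\|\ls\min\{\|\psi\|,\kappa\|\psi_x\|\}$. This gives
\[
\|(f-\chi_\kappa*f)(T)\|\ls\kappa T^{-3/4}+T^{-1/2}\int_0^\infty\min\{s^{-3/4},\kappa s^{-5/4}\}\,ds+T^{-1/2}\ls\kappa^{1/2}T^{-1/2}=T^{-5/18}.
\]
So $\|y(T)-Y(T)\|\ls T^{-5/18}$.

The remaining errors are smaller. By \eqref{Rest}, $\|R(T)\|\ls T^{-1/2}$. Theorem \ref{bounds} and Proposition \ref{alg} give $\omega\ls(1+t)^{-1/4}$, so $\|(\theta-1-\tau)(T)\|\ls T^{-1/2}$. Finally, Lemma \ref{diss}(b) with $\xi_1=\xi_0/2$ yields
\[
\|(U-V)(T)\|^2\ls\cH(T)\ls e^{-\nu T}+\int_{T/2}^T\omega\,d\,dt\ls T^{-3/4}.
\]
Since $U=\sum_jy_jr_j+R+(U-V)$ and $\frac5{18}=\frac14+\frac1{36}$, the theorem follows.
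\end{proof}

\end{document}
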